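\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bulk-deformed potentials via Blaschke products]{Bulk-deformed potentials for toric Fano surfaces via Blaschke products and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

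\begin{abstract}
We give an elementary proof of the tropical-holomorphic correspondence of Hong, Lin and Zhao for the walls and the bulk-deformed potentials of toric Fano surfaces. The tropical disc is read off from the mutual distances between the zeros and the marked points of a Blaschke product, and its multiplicity comes from the contraction principle. We also compare the two chamber structures and deduce the big quantum period theorem.
\end{abstract}

\maketitle

\section{Introduction}

A toric Fano surface $X$ is mirror to a Laurent polynomial on $(\C^*)^2$, the Hori--Vafa potential \cite{HV}. By the work of Cho--Oh \cite{CO}, its terms count the holomorphic discs of Maslov index two bounded by a torus fiber $L_u=\Log^{-1}(u)$. Fukaya--Oh--Ohta--Ono \cite{FOOO2} deformed the potential by requiring the discs to meet cycles in $X$. For $k$ point constraints in $\mathbb{P}^2$, Gross \cite{G} defined a tropical version $W_k^{trop}(u)$ of this deformation. It jumps along a union of rays $\W^{trop}\subset\R^2$, the tropical walls.

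Hong--Lin--Zhao \cite{HLZ} compared the two deformations for all toric Fano surfaces. Fix $q_1,\dots,q_k\in(\C^*)^2$ and put $p_i=\Log q_i$. Let $H_t$ be Mikhalkin's map \cite{Mi}, which raises the absolute values of both coordinates to the power $1/\log t$ and keeps their arguments. Let $W_k^t(u)$ be the potential of the fiber $H_t^{-1}(L_u)$ deformed by the points $H_t^{-1}(q_i)$. Let $\W_t^{holo}$ be the set of $u$ for which this fiber bounds a disc of generalized Maslov index zero. The aim of this paper is a short proof of their correspondence theorem \cite[Theorem 1.2]{HLZ}, in the following form.

\begin{theorem}[Theorems \ref{thm:wall} and \ref{thm:pot}]\label{thm:main}
Let $X$ be a toric Fano surface and let $p_1,\dots,p_k$ be generic. There is a constant $C>0$ such that the closed $(C/\log t)$-neighborhood $\U_t$ of $\W^{trop}$ has the following properties for all $t\gg1$.
\begin{enumerate}
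\item It contains $\W^{holo}_t$ and deformation retracts onto $\W^{trop}$, and $\bigcap_t\U_t=\W^{trop}$.
\item $W_k^t(u)=W_k^{trop}(u)$ for every $u\notin\U_t$.
\end{enumerate}
\end{theorem}

The proof in \cite{HLZ} is an induction over the walls. It uses pseudo-isotopies of $A_\infty$-algebras, boundary strata of Kuranishi spaces, and amoebas of doubled discs. Earlier, Nishinou \cite{N} counted discs near a toric degeneration by log deformation theory.

We count the discs directly. A disc is a product of Blaschke factors, so $\Log$ of its value at a marked point is a linear combination of logarithms of distances in the domain. By the triangle inequality, these logarithms come from a metric tree up to a bounded error. This tree is the tropical disc, and it yields part (1). In coordinates adapted to the tree, the point constraints are a small perturbation of a monomial system. The contraction principle shows that the number of solutions is the tropical multiplicity, and this yields part (2). The only general tools needed are Gromov compactness and the degree of a proper map. The closest precedent is Tyomkin's treatment of closed rational curves \cite{Ty}, where the constraints are likewise written as a deformation of a map of tori. Further sources are given in Section \ref{sec:other}.

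A \emph{chamber} is a connected component of the complement of the walls. A little more linear algebra shows that the holomorphic walls do separate the tropical chambers.

\begin{theorem}[Theorem \ref{thm:chamber}]\label{thm:main2}
For $t\gg1$ there is a bijection $\sigma\mapsto\sigma_t$ from the tropical chambers to the holomorphic chambers not contained in $\U_t$, such that $\sigma_t\setminus\U_t=\sigma\setminus\U_t$. The Hausdorff distance between $\W_t^{holo}$ and $\W^{trop}$ is $O(1/\log t)$.
\end{theorem}

In \cite[Theorem 1.1]{HLZ} the correspondence is summarized by saying that the two chamber structures are homeomorphic. Theorem \ref{thm:main2} gives the sense in which this holds. The reference to $\U_t$ cannot be dropped: Section \ref{sec:example} shows that several holomorphic walls can follow one tropical ray and enclose a thin chamber.

As in \cite{HLZ}, the correspondence combines with a theorem of Mandel--Ruddat \cite{MR} to give the big quantum period theorem for the rescaled potentials.

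\begin{theorem}\label{thm:period}
For $t\gg1$ and $u\notin\U_t$,
\begin{multline*}
\frac{1}{(2\pi\ii)^2}\int_{|z_1|=|z_2|=1}e^{W_k^t(u)/\hbar}\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\\
=1+\sum_I\sum_{m\ge2}\ \sum_{|\Delta|=m+|I|}\frac{1}{|\Aut(\Delta)|}\big\langle (p_i)_{i\in I},\psi^{m-2}u\big\rangle^{X(\log D)}_{\Delta}\,\hbar^{-m}t_I .
\end{multline*}
\end{theorem}

\subsection*{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:trop} set up the holomorphic and the tropical counts. Section \ref{sec:example} contains two examples, which are not used in the proofs. Theorem \ref{thm:main} is proved in Sections \ref{sec:trees} and \ref{sec:count}, Theorem \ref{thm:main2} in Section \ref{sec:chambers}, and Theorem \ref{thm:period} in Section \ref{sec:period}.

\subsection*{Notations}
\begin{itemize}
\item The primitive generators of the rays of the fan are $v_\rho\in\Z^2$, and $D=\sum D_\rho$ is the toric boundary. For $w\in\C^*$ and $v=(v^1,v^2)\in\Z^2$ we write $w^v=(w^{v^1},w^{v^2})$.
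\item $\Log\colon(\C^*)^2\to\R^2$ takes $\log|\cdot|$ of each coordinate. We put $\tau=\log t$ and $q_i^t=H_t^{-1}(q_i)$. Thus $\Log q_i^t=\tau p_i$ and $H_t^{-1}(L_u)=L_{\tau u}$.
\item $I$ is a subset of $\{1,\dots,k\}$, and $p_I=(p_i)_{i\in I}$, $q_I=(q_i)_{i\in I}$. We put $t_I=\prod_{i\in I}t_i$ in the ring $\C[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic discs and spheres}
We take the disc to be the closure of the upper half-plane $\HH$ in $\mathbb{P}^1$, with a boundary marked point at $\infty$. Its automorphism group is the group $\Aff$ of maps $x\mapsto ax+a'$ with $a>0$ and $a'\in\R$. The Blaschke factor
\[
b(x,x')=\frac{x-x'}{x-\overline{x'}}
\]
is $\Aff$-invariant. Its absolute value is the pseudo-hyperbolic metric on $\HH$, which is bounded by $1$.

Let $f$ be a holomorphic disc with boundary on $L_u$, or a holomorphic sphere with $f(\infty)\in L_u$. List the points of the divisors $f^*D_\rho$, with multiplicity, as $(x_j)_{j\in J}$. Put $v_j=v_\rho$ if $x_j$ is listed for $D_\rho$, and put $c=f(\infty)$.

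\begin{lemma}[Cho--Oh \cite{CO}]\label{lem:CO}
A disc is given by $f(x)=c\prod_j b(x,x_j)^{v_j}$. A sphere is given by $f(x)=c\prod_j(x-x_j)^{v_j}$, and then $\sum_j v_j=0$.
\end{lemma}

\begin{proof}
A character $\chi$ has divisor $\sum\langle\chi,v_\rho\rangle D_\rho$. For a sphere its pullback has degree zero, so $\sum v_j=0$. In both cases the quotient of $f$ by the product is therefore a holomorphic map to $(\C^*)^2$. For a disc, $\Log$ of this map is constant on the boundary. By the maximum principle the quotient is constant in both cases.
\end{proof}

Conversely, any $c\in L_u$ and any distinct $x_j\in\HH$ define such a disc. The group $H_2(X,L_u)$ has a basis $\beta_\rho$ dual to the $D_\rho$. If $d_\rho$ of the points are listed for $D_\rho$, the disc has class $\beta=\sum d_\rho\beta_\rho$, Maslov index $\mu(\beta)=2|J|$ and boundary $\partial\beta=\sum v_j$ \cite{CO}. We write $\beta!=\prod d_\rho!$ for the number of ways to label the points. For a sphere, $|J|$ is the Chern number $c_1$.

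We recall why the discs are regular and how they are oriented. The torus action maps the trivial bundle pair $(\C^2,\R^2)$ to $(f^*TX,f^*TL_u)$, isomorphically away from the $x_j$. The cokernel $Q$ is a torsion sheaf supported in the interior. Hence $H^1$ vanishes for the second pair, as it does for the first, and the tangent space to the space of maps is an extension of $H^0(Q)$ by $\R^2$. The standard spin structure comes from this trivialization along the boundary. The orientation it defines is that of $\R^2$ times the complex orientation of $H^0(Q)$; see \cite{Cho} and \cite[Chapter 8]{FOOO}. When the $x_j$ are distinct, $H^0(Q)$ records their velocities complex linearly. So $(c,(x_j))\in L_u\times\HH^J$ are oriented coordinates.

Now add interior marked points $x_i$, $i\in I$, and put $S=I\sqcup J$. Where the points are distinct, the moduli space of marked discs is locally $L_u\times\HH^S/\Aff$. It is oriented by the complex structure of a slice $\{x_s=\ii\}$. The choice of $s$ is irrelevant, since $\Aff$ acts simply transitively and holomorphically on each factor. As usual, signs are normalized so that a disc of Maslov index two counts $+1$.

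\subsection{The bulk-deformed potential}
The \emph{index} of a disc of class $\beta$ with interior marked points indexed by $I$ is $\mu(\beta)/2-|I|$. This is half of the generalized Maslov index of \cite{HLZ}.

Suppose the index is one. Let $\overline\M$ be the compact space of stable discs of class $\beta$ on $L_u$ with these marked points and one boundary marked point \cite[Section 7.1]{FOOO}. The open subset $\M$ of discs with smooth domain is an oriented manifold of dimension $2+4|I|$. This is also the dimension of the target of the evaluation map
\[
ev\colon\overline\M\to L_u\times X^I .
\]
Over the complement of the compact set $ev(\overline\M\setminus\M)$, the map $ev|_{\M}$ is proper and has a locally constant degree. We call $(u,q)$ \emph{admissible} for $(\beta,I)$ if $L_u\times\{q_I\}$ lies in this complement, and then denote the degree along it by $n_{\beta,I}(u,q)$. The group $\R_{>0}^2$ acts holomorphically on $X$ and permutes the fibers transitively. Hence admissibility is an open condition, and
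\begin{equation}\label{eq:const}
n_{\beta,I}(u,q)\text{ is locally constant on the set of admissible }(u,q).
\end{equation}

\begin{defn}
The \emph{holomorphic wall} $\W_t^{holo}$ is the set of $u$ such that $L_{\tau u}$ bounds a stable disc of index $\le0$ through $q^t_I$ for some $I\neq\emptyset$. If $u\notin\W_t^{holo}$ and $(\tau u,q^t)$ is admissible for all $(\beta,I)$ of index one, the \emph{rescaled bulk-deformed potential} is the sum over these pairs
\[
W_k^t(u)=\sum_{\beta,I}n_{\beta,I}(\tau u,q^t)\,z^{\partial\beta}t_I .
\]
\end{defn}

One can attach discs of Maslov index two to a stable disc, so ``$\le0$'' may be replaced by ``$=0$''. These are the objects of \cite[Definition 5.1]{HLZ}. In Floer theory the coefficient of the potential is defined as the virtual degree of $ev$. At an admissible point all the stable discs involved are smooth and regular, so this is the ordinary degree. We have set the Novikov parameter to $1$. Nothing is lost, because we compare the counts class by class.

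\section{Tropical discs in toric Fano surfaces}\label{sec:trop}

We describe the tropical discs of \cite{G,N} by matrices, allowing edges of length zero.

\subsection{Types and multiplicities}
Let $S=I\sqcup J$ be nonempty, with a ray generator $v_j$ attached to each $j\in J$. We call the elements of $I$ \emph{marks} and those of $J$ \emph{legs}. A \emph{type} is a rooted binary tree with leaf set $S$. Its \emph{index} is $\iota=|J|-|I|$. The set of leaves below an inner vertex is called a \emph{cluster}, and we identify the type with the set $T$ of its $|S|-1$ clusters. Each cluster $K$ is the union of two \emph{children} $K'$ and $K''$, which are clusters or single leaves. Put
\[
m_K=\sum_{j\in K\cap J}v_j,\qquad \alpha_K=\one_K\otimes m_K\in(\R^2)^I .
\]
Here $\one_K\otimes m$ has $i$th entry $m$ for $i\in K$, and $0$ otherwise.

A \emph{tropical disc} of type $T$ ending at $u$ is given by lengths $\ell\in\R^T_{\ge0}$. The root is placed at $u$, and the edge from the vertex $K$ towards the root is the vector $\ell_Km_K$. A leg $j$ is a half-line that arrives at its vertex in the direction $v_j$, and a mark is a contracted edge. The balancing condition is $m_K=m_{K'}+m_{K''}$. Let $A_T$ be the matrix with columns $\alpha_K$, $K\in T$. The disc passes through $p_I$ exactly when
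\begin{equation}\label{eq:trop}
A_T\ell=(u-p_i)_{i\in I}.
\end{equation}
If $|S|\ge2$, the top vertex lies at $o=u-\ell_Sm_S$, and \eqref{eq:trop} can be rewritten as
\[
p_I=E_T(o,\ell):=\one_S\otimes o-\sum_{K\ne S}\ell_K\alpha_K .
\]
Both matrices have $2|I|$ rows. The matrix $A_T$ has $2|I|+\iota-1$ columns, and $E_T$ has $2|I|+\iota$.

Mikhalkin's multiplicity $\Mult(T)$ is the product of $|m_{K'}\wedge m_{K''}|$ over the clusters $K$ that do not have a single mark as a child. The next lemma is the disc version of a formula of Gathmann--Markwig \cite{GM}.

\begin{lemma}\label{lem:det}
Suppose that $\iota=1$ and $A_T$ is invertible, or that $\iota=0$ and $E_T$ is invertible. Then the determinant of that matrix is $\pm\Mult(T)$, and $m_S\neq0$. In the first case, if $|S|\ge2$, the two branches at the top vertex have indices $0$ and $1$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case of a single leg being trivial. Let the branches $T',T''$ have leaf sets $S',S''$, indices $\iota'\le\iota''$ and directions $m',m''$. The columns of $A_{T''}$ are independent, so $\iota''\le1$. If $\iota''=1$, our matrix is block triangular with $A_{T''}$ as one diagonal block. There are three cases.

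If $(\iota',\iota'')=(0,1)$, the other block is, up to signs, $E_{T'}$ with its two translation columns replaced by $\one\otimes m'$ and $\one\otimes(m'+m'')$. Its determinant is $\pm(m'\wedge m'')\det E_{T'}$.

If $(\iota',\iota'')=(-1,1)$, the other block consists of the translation columns and the columns of $-A_{T'}$. Since $\alpha_{S'}$ is a translation, $S'$ cannot be a cluster. So $T'$ is a single mark, and this block is the identity.

If $(\iota',\iota'')=(0,0)$, then $E_T$ is $E_{T'}\oplus E_{T''}$ composed with the map $(o,\ell_{S'},\ell_{S''})\mapsto(o-\ell_{S'}m',o-\ell_{S''}m'')$, whose determinant is $\pm m'\wedge m''$.

In the second case $m_S=m''\ne0$. In the other two $m'\wedge m''\neq0$, so $m_S\ne0$.
\end{proof}

\subsection{The tropical walls and potential}
Call a subspace of $(\R^2)^I$ \emph{special} if it is spanned by vectors $\one_K\otimes m$, where $K\subset I$ and $m$ is a sum of at most $k+1$ ray generators. There are finitely many special subspaces. A vector is \emph{generic} if it lies in no proper special subspace. From now on $p\in(\R^2)^k$ is generic, and hence so is each $p_I$. No condition is placed on the arguments of the $q_i$. We call $u\in\R^2$ generic if $(u-p_i)_i$ is generic. This holds for $u=0$, and hence outside finitely many lines.

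Let $\W(p_I)$ be the set of points at which a tropical disc of index $\le0$ through some of the points $p_i$, $i\in I$, ends. The \emph{tropical wall} is $\W^{trop}=\W(p)$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item $\W^{trop}$ is the union of the finitely many rays $\fd_T=o_T+\R_{\ge0}m_S$. Here $T$ runs over the types of index zero for which $E_T$ is invertible and $E_T^{-1}(p_I)=(o_T,\ell)$ has $\ell>0$.
\item There is $C_1>0$ such that, for all $I$ and all $p'$ close to $p$, the set $\W(p'_I)$ lies within distance $C_1|p'-p|$ of $\W(p_I)$.
\item If $i\notin I$, then $p_i\notin\W(p_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A disc consisting of a single mark $i$ ends at $p_i$, which is the origin of the ray of a type with leaves $i,j$. For any other disc of index $\le 0$ we have $p_I=E_T(o,\ell)$. By genericity, the translation columns and the columns with $\ell_K>0$ span $(\R^2)^I$. There are at most $2|I|+\iota$ of them. So $\iota=0$, $E_T$ is invertible, and $\ell_K>0$ for $K\ne S$, while $\ell_S\geq0$ is free. This proves (1).

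The list of types in (1) is locally constant on the generic set, and $o_T$ is linear in $p$. This proves (2). Finally, if $p_i$ were on a ray with mark set $I'\not\ni i$, then $p_{I'\cup\{i\}}=\one\otimes p_i-\sum\ell_K\alpha_K$ would lie in a special subspace of dimension at most $2|I'|+1$. This contradicts genericity.
\end{proof}

Let $u$ be generic and let $(\beta,I)$ have index one. Fix a set $J$ with $d_\rho$ legs of direction $v_\rho$ for each $\rho$. By the same count of columns, \eqref{eq:trop} can have a solution $\ell\ge0$ only if $A_T$ is invertible and $\ell>0$. Let $\mathcal T$ be the set of types on $I\sqcup J$ for which this happens, and put
\begin{equation}\label{eq:N}
N_{\beta,I}(u)=\frac1{\beta!}\sum_{T\in\mathcal T}|\det A_T|,\qquad W_k^{trop}(u)=\sum_{\beta,I}N_{\beta,I}(u)\,z^{\partial\beta}t_I .
\end{equation}
If some $d_\rho$ is negative, we set $N_{\beta,I}=0$. For $T\in\mathcal T$ no column vanishes, so every cluster contains a mark. Therefore the relabelings of the legs act freely on $\mathcal T$. By Lemma \ref{lem:det}, $W_k^{trop}(u)$ is the sum over unlabeled tropical discs weighted by $\Mult$, which is the potential of \cite{G,HLZ}. By the same lemma, it has no terms with $\partial\beta=0$.

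\section{Lower order examples}\label{sec:example}

\subsection{One point in $\mathbb{P}^2$}
For two legs with different directions $v,v'$, the set of invertible $A_T$ consists of the matrices $(v,\,v+v')$ and $(v',\,v+v')$. Both have determinant $\pm1$, and their cones subdivide the cone spanned by $v$ and $v'$. When $u-p_1$ lies in this cone,
\[
W_1^{trop}(u)=z_1+z_2+\frac1{z_1z_2}+t_1z^{v+v'}.
\]
The type of the disc changes along the direction $v+v'$, although there is no wall there. We will use \eqref{eq:const} to move off such lines.

\subsection{A thin chamber}
Let $X$ be the blow-up of $\mathbb{P}^2$ at the origin of $\C^2$, so that $(1,0)$, $(0,1)$ and $(1,1)$ are ray generators. Take $q_1,q_2$ with positive coordinates and $p_2-p_1$ in the open positive quadrant. After a translation, $q_2^t=(1,1)$ and $q_1^t=(\epsilon_1,\epsilon_2)$, where $\epsilon_1\ne\epsilon_2$ are negative powers of $t$. The diagonal ray $\R_{\ge0}(1,1)$ lies in both walls, because of the discs of class $\beta_{(1,1)}$ through $q_2^t$.

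A second holomorphic wall is found as in \cite[Section 4.3]{HLZ}. For $0<r<1$ and $\nu=1,2$, there is an isomorphism $f_\nu$ from the unit disc onto the disc of radius $R_\nu$ with $f_\nu(0)=\epsilon_\nu$ and $f_\nu(r)=1$, provided that
\[
rR_\nu=\tfrac12\Big(1-\epsilon_\nu+\sqrt{(1-\epsilon_\nu)^2+4r^2\epsilon_\nu}\Big).
\]
The ratio $f_1/f_2$ is not constant, so $f_1$ and $f_2$ have different zeros. Hence $(f_1,f_2)$ is a disc of index zero through both points, and the arc $\tau^{-1}(\log R_1,\log R_2)$ lies in $\W_t^{holo}$. As $r$ decreases from $1$ to $0$, the product $rR_\nu$ decreases from $1$ to $1-\epsilon_\nu$. So the arc starts at the origin, stays within $o(1/\tau)$ of the diagonal ray, and is asymptotic to a different line parallel to it.

The region between the arc and the ray is therefore a nonempty open subset of $\U_t$ with boundary in $\W_t^{holo}$. Either it contains a holomorphic chamber, or $\W_t^{holo}$ has interior points. In the first case there are more holomorphic chambers than tropical ones, by Theorem \ref{thm:main2}. In both cases the pairs $(\R^2,\W_t^{holo})$ and $(\R^2,\W^{trop})$ are not homeomorphic for $t\gg1$.

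\section{Tropical-holomorphic correspondence}

\subsection{From holomorphic discs to trees}\label{sec:trees}
For $\ell\in\R^T$ and distinct leaves $s,s'$, put $\ell(s,s')=\sum_{K\supset\{s,s'\}}\ell_K$. The following is a form of Gromov's tree approximation lemma \cite{Gro}.

\begin{lemma}\label{lem:tree}
Let $\delta\le1$ be a metric on a finite set $S$. There are a rooted binary tree $T$ with leaf set $S$ and $\ell\in\R^T_{\ge0}$ such that
\[
\big|\log\delta(s,s')+\ell(s,s')\big|\le\log|S|\qquad\text{for all }s\ne s'.
\]
\end{lemma}

\begin{proof}
Start from the singletons and repeatedly merge two closest sets, the distance of two sets being the least distance between their points. Let $r_K$ be the distance at which the cluster $K$ is formed. These distances do not decrease during the process. Put $\ell_K=\log(r_{K^+}/r_K)$, where $K^+$ is the parent of $K$ and $r_{S^+}=1$. If $K$ is the smallest cluster containing $s$ and $s'$, then $\ell(s,s')=-\log r_K$. The two points lie in different children of $K$, and they are joined by a chain of fewer than $|S|$ steps of length at most $r_K$. Hence $r_K\le\delta(s,s')\le|S|\,r_K$.
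\end{proof}

\begin{prop}\label{prop:trop}
There is $C_0>0$, depending only on $X$ and $k$, with the following property. Let $f$ be a nonconstant disc with boundary on $L_{\tau u}$, or a nonconstant sphere with $f(\infty)\in L_{\tau u}$. Suppose that $|J|\le k+1$ and that $f(x_i)=q_i^t$ with $x_i\ne\infty$ for $i\in I$. Then there are a type $T$ on $I\sqcup J$ and $\ell\in\R_{\ge0}^T$ with
\[
\big|A_T\ell-\tau(u-p_i)_{i\in I}\big|\le C_0 .
\]
\end{prop}

\begin{proof}
For a disc put $\delta(s,s')=|b(x_s,x_{s'})|$. For a sphere put $\delta(s,s')=|x_s-x_{s'}|$, after rescaling the coordinate so that $\delta\le1$. Taking $\Log$ in Lemma \ref{lem:CO} gives
\[
\tau(u-p_i)=-\sum_j\log\delta(i,j)\,v_j,\qquad\text{whereas}\qquad (A_T\ell)_i=\sum_j\ell(i,j)\,v_j .
\]
So the claim follows from Lemma \ref{lem:tree}. If some of the points $x_j$ coincide, we first replace the zero distances between them by a small $\eta>0$. This gives a metric and changes no $\delta(i,j)$.
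\end{proof}

Put $C=C_0C_1$, and let $\U_t$ be the closed $(C/\tau)$-neighborhood of $\W^{trop}$.

\begin{theorem}\label{thm:wall}
The following hold for $t\gg1$.
\begin{enumerate}
\item $\U_t$ contains $\W_t^{holo}$ and deformation retracts onto $\W^{trop}$, and $\bigcap_t\U_t=\W^{trop}$.
\item Let $(\beta,I)$ have index one. Then $(\tau u,q^t)$ is admissible for $(\beta,I)$ if $u\notin\U_t$. It is also admissible if $u\notin\W_t^{holo}$ and $\partial\beta\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\W^{trop}$ is a closed finite graph with straight edges. So its small metric neighborhoods deformation retract onto it, and their intersection is $\W^{trop}$.

For a sphere through $q_I^t$, we call $c_1-|I|$ its index. We first claim that $u$ lies within $C/\tau$ of $\W(p_I)$ whenever there is a nonconstant curve with smooth domain through $q^t_I$ of one of the following kinds:
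\begin{itemize}
\item[(a)] a disc of index $\le0$ with boundary on $L_{\tau u}$;
\item[(b)] a sphere of index $\le1$ that meets $L_{\tau u}$.
\end{itemize}
This is clear if $u=p_i$ for some $i\in I$. Otherwise Proposition \ref{prop:trop} applies. The tropical disc with lengths $\ell/\tau$ ending at $u$ passes through points $p'_I$ with $|p'_I-p_I|\le C_0/\tau$. In case (a) it has index $\le0$. In case (b) we have $m_S=0$, so both of its branches end at $u$, and one of them has index $\le0$. Thus $u\in\W(p'_I)$ in both cases, and the claim follows from Lemma \ref{lem:walls}(2).

Next, every nonconstant sphere through $q_I^t$ has index $\ge1$. For $I=\emptyset$ this is the Fano condition. Otherwise choose $i\in I$. If the index were $\le0$, case (b) with $u=p_i$ would place $p_i$ within $C/\tau$ of $\W(p_{I\setminus\{i\}})$. For $t\gg1$ this contradicts Lemma \ref{lem:walls}(3).

Now consider a stable disc on $L_{\tau u}$ through $q^t_I$. The points $p_i$ lie in both $\U_t$ and $\W_t^{holo}$, so we may assume that $u$ is none of them. Then each $q_i^t$, $i\in I$, lies on a nonconstant component, and we assign it to one such component. The index of the stable disc is the sum of the indices of its nonconstant components. If this sum is $\le0$ and $I\neq\emptyset$, some nonconstant component has index $\le0$. It must be a disc, so $u\in\U_t$ by (a). This proves (1).

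Suppose that the sum is $1$ and $u\notin\W_t^{holo}$. All nonconstant components then have index $\ge1$, so there is exactly one. If it is a sphere, it meets $L_{\tau u}$. Then $\partial\beta=0$, and $u\in\U_t$ by (b). If it is a disc, there is no other component. Indeed, the points $q_i^t$ are distinct and do not lie on $L_{\tau u}$. So a constant component with a single node would be a sphere with at most one marked point or a disc with no interior marked point, and it would be unstable. This proves (2).
\end{proof}

\subsection{Counting the discs}\label{sec:count}

\begin{prop}\label{prop:count}
Let $u$ be generic and let $(\beta,I)$ have index one. Then we have $n_{\beta,I}(\tau u,q^t)=N_{\beta,I}(u)$ for all $t$ larger than a bound depending on $u$.
\end{prop}

\begin{proof}
We may assume that all $d_\rho\ge0$, as otherwise both sides vanish. If $I=\emptyset$, the discs are $c\,b(x,x_j)^{v_j}$ and both sides equal $1$. So let $I\neq\emptyset$. Put $y=(u-p_i)_{i\in I}$, and let $c$ be the point of $L_{\tau u}$ with positive coordinates. We compute the degree of $ev$ at $(c,q_I^t)$. After labeling the zeros, a disc in this fiber is a solution $(x_s)\in\HH^S/\Aff$ of
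\begin{equation}\label{eq:hol}
\prod_{j\in J}b(x_i,x_j)^{v_j}=q_i^t/c,\qquad i\in I.
\end{equation}
Below, $O(1)$ denotes a quantity bounded independently of $\tau$ and of the solution.

\emph{Step 1: the type of a solution.}
Proposition \ref{prop:trop} gives $T$ and $\ell\ge0$ with $A_T\ell=\tau y+O(1)$. If $T\notin\mathcal T$, the closed cone $A_T(\R^T_{\ge0})$ does not contain $y$, so its distance from $\tau y$ grows linearly in $\tau$. Hence $T\in\mathcal T$ for large $\tau$, and $\ell=\tau\lambda+O(1)$ with $\lambda=A_T^{-1}y>0$. This bound does not depend on the number $\eta$ in the proof of Proposition \ref{prop:trop}. Therefore the points $x_s$ are distinct, and Lemma \ref{lem:tree} gives
\begin{equation}\label{eq:dist}
-\log|b(x_s,x_{s'})|=\tau\lambda(s,s')+O(1).
\end{equation}
Since $\lambda>0$, the numbers $\lambda(s,s')$ determine the clusters of $T$. So for large $\tau$ each solution satisfies \eqref{eq:dist} for exactly one $T\in\mathcal T$. We fix $T$ and count these solutions.

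\emph{Step 2: coordinates.}
Order the two children of each cluster, and define $x_K=x_{K'}$ recursively, starting from the leaves. Use $\Aff$ to make $x_S=\ii$. Define $w\in(\C^*)^T$ by
\[
x_{K''}-x_{K'}=\prod_{B\supseteq K}w_B,\qquad\text{so that}\qquad x_s=\ii+\sum_{K:\,s\in K''}\ \prod_{B\supseteq K}w_B ,
\]
where $B$ runs over clusters. These are holomorphic coordinates on the configurations of distinct points in the slice. Let $K$ be the smallest cluster containing $s$ and $s'$. Then $x_s-x_{s'}$ is $\pm\prod_{B\supseteq K}w_B$ times a polynomial in $w$ with constant term $1$. Also $x_s-\overline{x_{s'}}$ is a polynomial in $w,\bar w$ with constant term $2\ii$. Thus every small $w\in(\C^*)^T$ gives distinct points of $\HH$, and
\begin{equation}\label{eq:mono}
b(x_s,x_{s'})=\pm\frac{e^{R_{ss'}(w)}}{2\ii}\prod_{B\supset\{s,s'\}}w_B ,
\end{equation}
where $R_{ss'}$ is smooth near $0\in\C^T$ and vanishes at $0$. Put $w_K=e^{-\zeta_K}$. Taking logarithms turns \eqref{eq:hol} into
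\begin{equation}\label{eq:log}
A_T\zeta-R(e^{-\zeta})\equiv\tau y+\theta\pmod{2\pi\ii\,(\Z^2)^I},
\end{equation}
where $R_i=\sum_jR_{ij}v_j$ and $\theta\in(\C^2)^I$ does not depend on $\tau$.

\emph{Step 3: contraction.}
Let $\Omega$ be the closed convex set of $\zeta\in\C^T$ with $\operatorname{Re}\zeta_K\ge M$ for all $K$. Fix $M$ so large that \eqref{eq:mono} is valid on $\Omega$, and that $G(\zeta)=A_T^{-1}R(e^{-\zeta})$ and its derivative have norm at most $1/2$ there. Equation \eqref{eq:log} says that
\[
\zeta=\zeta^0+G(\zeta)\quad\text{for some}\quad\zeta^0\in\tau\lambda+A_T^{-1}\big(\theta+2\pi\ii\,(\Z^2)^I\big).
\]
We have $\operatorname{Re}\zeta^0=\tau\lambda+O(1)$. So for large $\tau$ the map $\zeta^0+G$ is a contraction of $\Omega$ into itself, and it has exactly one fixed point. The map $G$ is periodic under $2\pi\ii\,\Z^T$, and the points $\zeta^0$ form $|\det A_T|$ classes modulo this lattice. Hence there are exactly $|\det A_T|$ solutions $w$ that come from $\Omega$.

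By \eqref{eq:mono}, they all satisfy \eqref{eq:dist}. Conversely, let a solution satisfy \eqref{eq:dist}. Since $\lambda_S>0$, all the points $x_s$ are close to $\ii$, where $|b|$ is comparable to the Euclidean distance. So $\operatorname{Re}\zeta=\tau\lambda+O(1)$, and $\zeta\in\Omega$.

\emph{Step 4: signs.}
The derivative of the left side of \eqref{eq:log} is $A_T(1-dG)$. It has positive real determinant, because $A_T$ is complex linear and $\|dG\|\le1/2$. So every solution is regular and counts $+1$. Each disc has $\beta!$ labelings, and therefore the degree is the number $N_{\beta,I}(u)$ of \eqref{eq:N}.
\end{proof}

\begin{theorem}\label{thm:pot}
The functions $N_{\beta,I}$ extend from generic points to locally constant functions on $\R^2\setminus\W^{trop}$. For $t\gg1$ and every $u\notin\U_t$ we have $n_{\beta,I}(\tau u,q^t)=N_{\beta,I}(u)$, and hence $W_k^t(u)=W_k^{trop}(u)$.
\end{theorem}

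\begin{proof}
Take $t$ so large that Theorem \ref{thm:wall} holds from $t$ on, and let $u\notin\U_t$. Let $u'$ be any generic point of a ball around $u$ that is disjoint from $\U_t$. Move $u$ to $u'$ inside the ball, and then let $t$ increase. Since $\U_t$ shrinks, we stay among admissible points. By \eqref{eq:const} and Proposition \ref{prop:count}, $n_{\beta,I}(\tau u,q^t)=N_{\beta,I}(u')$. Every point off $\W^{trop}$ lies outside $\U_t$ for large $t$, so both assertions follow.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The chamber structures}\label{sec:chambers}
To prove Theorem \ref{thm:main2}, we show that the potential distinguishes the tropical chambers. The computation is the leading term of Gross's wall-crossing formula \cite{G}, and the cancellation in it is that of \cite{GM}.

\begin{lemma}\label{lem:sep}
If the segment between $u_0,u_1\notin\W^{trop}$ meets $\W^{trop}$, then $W_k^{trop}(u_0)\ne W_k^{trop}(u_1)$.
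\end{lemma}

\begin{proof}
Move $u_0$ and $u_1$ slightly, so that they are generic and the segment crosses the interior of some ray transversally. Put $\xi=u_1-u_0$ and $u_s=u_0+s\xi$. A small change of $p$ now preserves the two potentials and this crossing. So we may assume that each path $y(s)=(u_s-p_i)_{i\in I}$ meets the special hyperplanes one at a time. Choose $I$ minimal among the mark sets of the rays that the segment crosses.

We follow the coefficient of $t_I$ along the segment. A type $T$ enters or leaves the sum \eqref{eq:N} when one coordinate $\ell_K$ of $A_T^{-1}y(s)$ vanishes and the others are positive. The type counts on that side of the hyperplane $\Pi$ spanned by the other columns which contains $\alpha_K$.

Suppose first that $K\ne S$. Contracting the edge of $K$ gives a vertex with three children $K_1,K_2,K_3$. It has three resolutions, and their new columns satisfy
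\[
\alpha_{K_1\cup K_2}+\alpha_{K_1\cup K_3}+\alpha_{K_2\cup K_3}=\alpha_{K_1\cup K_2\cup K_3}+\alpha_{K_1}+\alpha_{K_2}+\alpha_{K_3}\in\Pi ,
\]
where $\alpha$ of a single leaf is zero. So the three determinants sum to zero, and their absolute values have the same total on both sides of $\Pi$. There is no jump.

Suppose next that $K=S$. By Lemma \ref{lem:det}, one branch of $T$ has index zero, and it ends at $u_s$. So $u_s$ lies on the corresponding ray $\fd$, with direction $m_\fd$, say. By minimality this branch carries all the marks of $I$, and the other branch is a single leg $v_\rho$. Conversely, each crossed ray with mark set $I$ and each $\rho$ with $m_\fd\wedge v_\rho\neq0$ give such a type. It has multiplicity $\Mult(\fd)\,|m_\fd\wedge v_\rho|$, and it counts on the side of $\fd$ to which $v_\rho$ points.

Therefore the coefficient of $t_I$ in $W_k^{trop}(u_1)-W_k^{trop}(u_0)$ is
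\[
\sum_\fd\sgn(m_\fd\wedge\xi)\,\Mult(\fd)\,z^{m_\fd}\Big(m_\fd\wedge\sum_\rho z^{v_\rho}v_\rho\Big),
\]
summed over the crossed rays with mark set $I$, with unlabeled legs. Since the fan is complete, the function $a\mapsto\sum_\rho e^{\langle v_\rho,a\rangle}-\langle\xi,a\rangle$ has a minimum on $\R^2$. At the corresponding point $z=e^a$ we have $\sum_\rho z^{v_\rho}v_\rho=\xi$. There the sum equals $\sum_\fd\Mult(\fd)\,z^{m_\fd}|m_\fd\wedge\xi|$, which is positive.
\end{proof}

\begin{theorem}\label{thm:chamber}
Let $t\gg1$. For each tropical chamber $\sigma$ there is a unique holomorphic chamber $\sigma_t$ with $\sigma_t\setminus\U_t=\sigma\setminus\U_t\neq\emptyset$. All other holomorphic chambers lie in $\U_t$. The Hausdorff distance between $\W_t^{holo}$ and $\W^{trop}$ is $O(1/\tau)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pot} and Lemma \ref{lem:sep}, the finitely many tropical chambers are convex and have pairwise different potentials. Hence $\sigma\setminus\U_t$ is convex, and it is nonempty for $t\gg1$. It avoids $\W_t^{holo}$, so it lies in a single holomorphic chamber $\sigma_t$. By Theorem \ref{thm:wall}(2) and \eqref{eq:const}, the numbers $n_{\beta,I}$ with $\partial\beta\ne0$ are constant on $\sigma_t$. Outside $\U_t$ they determine $W_k^{trop}$. So $\sigma_t\setminus\U_t$ meets no other tropical chamber. This proves the first two assertions.

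Fix a direction parallel to no ray. Every line in this direction meets $\U_t$ in a set of length $O(1/\tau)$. So each point of $\W^{trop}$ lies on a segment of length $O(1/\tau)$ with endpoints outside $\U_t$. By convexity the endpoints lie in different tropical chambers, hence in different holomorphic chambers, and the segment meets $\W_t^{holo}$. Together with $\W_t^{holo}\subset\U_t$, this gives the last assertion.
\end{proof}

\subsection{Relation to other works}\label{sec:other}
For closed rational curves, correspondence theorems have been proved without degenerating the target by A.~Gross \cite{AG} and Tyomkin \cite{Ty}. Steps 2 and 3 of Proposition \ref{prop:count} are an archimedean version of Tyomkin's argument. For discs the equations involve $\bar w$ as well as $w$, but only through the error term $R$. Trees also arise from degenerating Blaschke products in McMullen's work on complex dynamics \cite{McM}.

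Bardwell-Evans--Cheung--Hong--Lin \cite{BCHL} obtain scattering diagrams from holomorphic discs in log Calabi--Yau surfaces. Venugopalan--Woodward \cite{VW} give tropical formulas for discs in almost toric four-manifolds by degenerating the target. These works treat more general spaces, whereas our argument depends on the formula of Lemma \ref{lem:CO}. Chan--Ma \cite{CM} recover the tropical counts from a Maurer--Cartan equation on the mirror.

\section{The big quantum period theorem}\label{sec:period}

A degree $\Delta$ is a collection of ray generators with sum zero. We label its members by a set $J$. Then $|\Delta|=|J|$, and $\Aut(\Delta)$ is the group of relabelings. We use the following genus zero case of \cite[Theorem 1.1]{MR}.

\begin{theorem}[Mandel--Ruddat]\label{thm:MR}
Let $m\ge2$ and $|\Delta|=m+|I|$, and let $u$ and $p_I$ be in general position. The log Gromov--Witten invariant $\langle(p_i)_{i\in I},\psi^{m-2}u\rangle^{X(\log D)}_\Delta$ is the weighted number of rational tropical curves with legs labeled by $J$ that pass through $p_I$ and have a marked vertex at $u$ with $m$ further edges. The weight is the absolute determinant of the linear map that sends the position of one vertex and the lengths $\ell$ to the positions of the marked points.
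\end{theorem}

In \cite{MR} the weight is written as a lattice index times the product of the weights $w(E)$ of the bounded edges. For a tree, that index is the determinant above computed in the lattice lengths $w(E)\ell_E$, so the two expressions agree. The legs in \cite{MR} point the opposite way, which amounts to a reflection of $\R^2$.

\subsection*{The proof of Theorem \ref{thm:period}}
We follow the argument of \cite{G,HLZ}. By Theorem \ref{thm:pot} we may replace $W_k^t(u)$ by $W=W_k^{trop}(u)$, and then move $u$ and $p$ slightly into general position. The left side is the constant term in $z$ of $\sum_m\hbar^{-m}W^m/m!$. The term $m=1$ does not contribute, as $W$ has no constant term.

Formula \eqref{eq:N} presents $W$ as an exponential generating function for tropical discs with labeled legs. So the coefficient of $t_I$ in the constant term of $W^m/m!$ is
\[
\sum_{|\Delta|=m+|I|}\frac1{|\Aut(\Delta)|}\sum|\det A_{T_1}|\cdots|\det A_{T_m}| .
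\]
The inner sum runs over unordered $m$-tuples of discs of index one that end at $u$, pass through their marked points, and whose leaf sets partition $I\sqcup J$.

Joining such discs at $u$ gives a curve as in Theorem \ref{thm:MR}. Its matrix is block triangular with diagonal blocks $1,-A_{T_1},\dots,-A_{T_m}$, so its weight is the product above. Conversely, cutting such a curve at $u$ gives $m$ discs of total index $m$. Each has index at least one because $u\notin\W^{trop}$, so each has index exactly one. The inner sum is therefore the log Gromov--Witten invariant. \qed

\end{document}
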